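\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\one{{\bf 1}}
\def\inter{{\rm int}}
\def\conv{{\rm conv}}
\def\Class{{\mathcal C}}
\def\Ill{{\mathcal I}}
\def\Match{{\mathcal M}}
\def\Adm{{\mathcal A}}
\def\Tops{{\mathcal T}}
\def\List{{\mathcal L}}
\def\Gauss{\nu}
\def\eps{\varepsilon}

\begin{document}

\title{Illumination of convex bodies with fewer symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a convex body in $\R^n$ other than a parallelotope.
If $B$ is $1$-symmetric and $n\geq 4$, we show that $2^{n-1}$ directions illuminate $B$.
If $B$ is only invariant under permutations of coordinates, we show that $2^n-1$ directions
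suffice, for every $n\geq 2$. Both bounds are attained, and the second confirms the
illumination conjecture for all bodies invariant under an irreducible finite reflection group.
We also prove the conjecture for every $1$-unconditional body whose coordinates split into
symmetric blocks of size at least a universal constant. The number of blocks is arbitrary.
\end{abstract}

{\bf MSC (2020):} 52A20, 52C17 (primary).

\section{Introduction}

Let $B$ be a convex body in $\R^n$. A vector $y$ {\it illuminates} a point $x\in\partial B$ if
$x+\tau y\in\inter(B)$ for some $\tau>0$. The {\it illumination number} $\Ill(B)$ is the least
number of vectors which together illuminate all of $\partial B$. It equals the least number of
smaller homothets of $B$ covering $B$ \cite[Theorem~34.3]{BMS}. The Hadwiger--Gohberg--Markus
conjecture \cite{H57} states that $\Ill(B)<2^n$ unless $B$ is a parallelotope; see \cite{BK} for
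a survey. F.W.~Levi \cite{L} proved it in the plane, and the recent preprint \cite{AHZ} treats
dimension three. The best general estimate, $\Ill(B)\leq(1+o(1))2^nn\log n$, is due to
Y.~Gorodzha \cite{G}.

A body is {\it $1$-unconditional} if it is invariant under all changes of signs of coordinates.
We denote by $\Class_n$ the class of {\it $1$-symmetric} bodies, which are in addition invariant
under all permutations of coordinates. K.~Tikhomirov \cite{T} proved the conjecture in $\Class_n$
for large $n$. For $B\in\Class_n$ other than a cube, W.R.~Sun and B.-H.~Vritsiou \cite{SV1}
obtained $\Ill(B)\leq 2^n-2$ for all $n\geq3$. L.~Rotem, A.~Schejter and B.~Slomka \cite{RSS}
improved this to $3\cdot 2^{n-2}+1$ for $n\geq4$, and announced the bound $(1+o(1))2^{n-1}$.
Our first result gives the exact maximum.

\begin{theor}\label{t: sym}
Let $n\geq 4$ and let $B\in\Class_n$ be different from a cube. Then $\Ill(B)\leq 2^{n-1}$.
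\end{theor}

The other two theorems weaken the assumption of symmetry. First, the changes of signs can be
dispensed with altogether.

\begin{theor}\label{t: perm}
Let $n\geq 2$ and let $B\subset\R^n$ be a convex body invariant under all permutations of
coordinates. If $B$ is not a parallelotope then $\Ill(B)\leq 2^n-1$.
\end{theor}

\begin{cor}\label{c: refl}
Let $n\geq2$, and let a convex body $B\subset\R^n$ be invariant under a finite group which is
generated by reflections and acts irreducibly. If $B$ is not a parallelotope then $\Ill(B)<2^n$.
\end{cor}

Second, one may keep the signs and discard most of the permutations. Let $\Class_{n,m}$ be the
class of $1$-unconditional bodies $B\subset\R^n$ for which $\{1,\dots,n\}$ can be partitioned
into {\it blocks} of size at least $m$, so that $B$ is invariant under permutations of
coordinates within each block. Thus $\Class_{n,n}=\Class_n$.

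\begin{theor}\label{t: block}
There are universal constants $c,C>0$ such that, whenever $n\geq m\geq C$ and
$B\in\Class_{n,m}$ is not a parallelotope,
$$\Ill(B)\leq(1+e^{-cm})\,2^{n-1}<2^n.$$
\end{theor}

\bigskip

A few comments are in order. No vector illuminates two points lying on opposite facets of a cube
which contains $B$. Hence, the body $\{x\in[-1,1]^n:\sum_i|x_i|\leq n-1\}$, which contains the
points $(\pm1,\dots,\pm1,0)$, attains the bound of Theorem~\ref{t: sym} and shows that
Theorem~\ref{t: block} is asymptotically sharp. Likewise, the convex hull of
$\{0,1\}^n\setminus\{(1,\dots,1)\}$ attains the bound of Theorem~\ref{t: perm}.
The octahedron needs six directions, so Theorem~\ref{t: sym} fails for $n=3$.

O.~Schramm \cite{S} proved that $\Ill(B)=n+1$ for {\it strictly convex} bodies with the
symmetries of Corollary~\ref{c: refl}. The corollary establishes the conjecture without that
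hypothesis. Theorem~\ref{t: block} is a step towards the $1$-unconditional case, which was raised
in \cite{T} and is known for $n\leq4$ and for some special families \cite{SV2}. It applies, for
example, to every norm $N_0(N_1(x^1),\dots,N_k(x^k))$, where $N_1,\dots,N_k$ are $1$-symmetric
norms in dimensions at least $C$, the norm $N_0$ is an arbitrary $1$-unconditional one, and $k$ is
unrestricted.

The three theorems are proved, independently of each other, in Sections~\ref{s: sym},
\ref{s: perm} and~\ref{s: block}. The comparison of coordinates of normal vectors
(Lemmas~\ref{l: order} and~\ref{l: majority}) comes from \cite{T}. Directions with one dominant
coordinate (Lemma~\ref{l: lead}), and the use of a very small coordinate, come from \cite{SV1}.
A parity constraint on the signs is also used in \cite{RSS}. Section~\ref{s: block} relies on a
construction of D.~Ellis, M.-R.~Ivan and I.~Leader \cite{EIL} and on a theorem about majority
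tournaments \cite{ABKKW}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, denote the standard basis by $e_1,\dots,e_n$, and put
$\one_S=\sum_{i\in S}e_i$ and $\one=\one_{[n]}$. For $x\in\partial B$, let $\Gauss(B,x)$ be the
set of outer unit normals to $B$ at $x$. To avoid minus signs, we say that $d$ {\it serves} $x$
if $-d$ illuminates $x$. The next lemma collects standard facts; its last item follows by
separating the two cones of illuminating vectors.

\begin{lemma}\label{l: basic}
Let $B$ be a convex body and $x,x'\in\partial B$.
\begin{enumerate}
\item[1)] A vector $d$ serves $x$ if and only if $\langle d,v\rangle>0$ for all
$v\in\Gauss(B,x)$.
\item[2)] The set of points served by $d$ is open in $\partial B$. If $d$ serves $x$, it serves
every boundary point $\lambda x+(1-\lambda)y$ with $y\in B$, $0<\lambda\leq1$. In particular, it
is enough to serve the extreme points of $B$.
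\item[3)] If no vector serves both $x$ and $x'$, then there is $v\in\Gauss(B,x)$ with
$-v\in\Gauss(B,x')$. In particular, $B$ has no longer chord parallel to $[x,x']$.
\end{enumerate}
\end{lemma}

For a vector $v$, we put $\bar v_i=|v_i|$.

\begin{lemma}\label{l: order}
Let $x\in\partial B$ and $v\in\Gauss(B,x)$. If $B$ is invariant under the transposition of $i$
and $j$, then $x_i>x_j$ implies $v_i\geq v_j$. If $B$ is $1$-unconditional, then $x_iv_i\geq0$
for all $i$, and
\begin{equation}\label{eq: support}
\sum_i\bar v_i|y_i|\leq\sum_i\bar v_i|x_i|=\langle v,x\rangle,\quad y\in B;
\qquad \langle v,x\rangle>0.
\end{equation}
If $B$ has both properties, then $|x_i|>|x_j|$ implies $\bar v_i\geq\bar v_j$.
\end{lemma}
\begin{proof}
If the reflection in $a^\perp$ preserves $B$, then comparing $x$ with its image gives
$\langle x,a\rangle\langle v,a\rangle\geq0$. Apply this to $a=e_i-e_j$, to $a=e_i$, and to
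$a={\rm sign}(x_i)e_i\pm e_j$. For \eqref{eq: support}, give $y$ the signs of $v$ and note that
$0\in\inter(B)$.
\end{proof}

For $1$-unconditional bodies, our vectors have the form $d=(\eps_iw_i)_i$, with signs
$\eps\in\{-1,1\}^n$ and {\it weights} $w_i\geq0$. We write $w(S)=\sum_{i\in S}w_i$, and say that
$\eps$ {\it agrees} with $x$ on $S$ if $\eps_ix_i>0$ for all $i\in S$.

\begin{lemma}\label{l: majority}
Let $B$ be $1$-unconditional and invariant under permutations of a set $J$ of coordinates, and let
$x\in\partial B$. Assume that $S\subset J$, that $|x_i|>|x_j|$ for $i\in S$, $j\in J\setminus S$,
and that $\eps$ agrees with $x$ on $S$. If the weights on $J$ are positive and
$w(S)>w(J\setminus S)$, then $\sum_{i\in J}d_iv_i>0$ for every $v\in\Gauss(B,x)$ which does not
vanish on $J$.
\end{lemma}
\begin{proof}
Put $\gamma=\min_S\bar v_i$. By Lemma~\ref{l: order}, $\bar v_j\leq\gamma$ on $J\setminus S$, so
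the sum is at least $\sum_{i\in S}w_i(\bar v_i-\gamma)+\gamma\,(w(S)-w(J\setminus S))>0$.
\end{proof}

For signs $\eps$ on a set $I\subset[n]$, the {\it lead} of $\eps$ is the first index at which
$\eps$ differs from its first entry, or $\min I$ if $\eps$ is constant.

\begin{lemma}[cf.\ \cite{SV1}]\label{l: lead}
Any signs prescribed on a non-empty set $M\subset I$ extend to signs on $I$ whose lead is in $M$.
\end{lemma}
\begin{proof}
Fill $I\setminus M$ with the first prescribed sign if $\min I\in M$, and with the opposite sign
otherwise.
\end{proof}

\section{Illumination of $1$-symmetric bodies}\label{s: sym}

In this section $n\geq4$, and $B\in\Class_n$ is not a cube. We normalize $B$ by
$e_1\in\partial B$, so that $B\subset[-1,1]^n$. Let $\kappa\in[n-1]$ be the largest number with
$\one_{[\kappa]}\in B$. Theorem~\ref{t: sym} is a consequence of the following statement.

\begin{prop}\label{p: sym}
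We have $\Ill(B)\leq2^{n-1}$ in each of the following cases:
\begin{enumerate}
\item[a)] $\kappa>n/2$, or $(n,\kappa)=(6,3)$;
\item[b)] $2\leq\kappa\leq n-4$;
\item[c)] $\kappa\leq2$.
\end{enumerate}
\end{prop}

The cases are exhaustive, since $3\leq\kappa\leq n/2$ and $\kappa\geq n-3$ force
$(n,\kappa)=(6,3)$.

A sign vector is {\it even} if it has an even number of negative entries, and $\eps^j$ denotes
$\eps$ with the $j$-th sign reversed. Identify $[4]$ with the field $\F_4$, fix
$\zeta\in\F_4\setminus\{0,1\}$, and for $c\in\F_4$ and even $\eps\in\{-1,1\}^4$ put
$$\lambda_c(\eps)=c+\zeta\sum_{i:\,\eps_i=-1}i.$$
Reversing two signs $j,l$ changes $\lambda_c$ by $\zeta(j+l)\notin\{0,j+l\}$, while $\{j,l\}$ is
one of the two cosets of $\{0,j+l\}$. Therefore:
\begin{enumerate}
\item[(P1)] of the two even vertices of a $2$-face with directions $j,l$, exactly one has
$\lambda_c\in\{j,l\}$;
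\item[(P2)] $\lambda_c$ takes all four values on the even vertices of any facet.
\end{enumerate}
By (P1), the edges $\{\eps,\eps^{\lambda_c(\eps)}\}$ form a perfect matching $\Match_c$ of
$\{-1,1\}^4$ with exactly one edge in each $2$-face. The four matchings $\Match_c$ partition the
edges. (Matchings of this kind were studied in \cite{P}.)

\begin{lemma}\label{l: matching}
The cube $\{-1,1\}^n$ has a perfect matching $\Match$ with at most one edge in each $2$-face.
For $n=6$ one can require in addition that each $3$-face contain an edge of $\Match$.
\end{lemma}
\begin{proof}
Take a map $\phi:\{-1,1\}^{n-4}\to\F_4$ with different values at adjacent vertices, bijective if
$n=6$, and use $\Match_{\phi(\tau)}$ in $\{-1,1\}^4\times\{\tau\}$. The first property is
immediate. If $n=6$, a $3$-face either contains a $2$-face of one of these copies, or is the
product of an edge of $\{-1,1\}^4$ with $\{-1,1\}^2$. In both cases it contains an edge of
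$\Match$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: sym}]
Throughout, $v\in\Gauss(B,x)$ and $M=\{i:|x_i|=\|x\|_\infty\}$. If $|x_l|\leq\rho<1$, then
\eqref{eq: support} with $y=e_l$ gives $(1-\rho)\bar v_l\leq\sum_{i\neq l}\bar v_i$. Hence
\begin{equation}\label{eq: small}
\sum_{i\neq l}\bar v_i-\delta\bar v_l>0,\qquad\delta:=(1-\rho)/2.
\end{equation}

a) Define $\rho<1$ by $\rho\one\in\partial B$. Let $\mu(\eps)$ be the direction of the edge of
$\Match$ at $\eps$. We take all even sign vectors $\eps$, with weight $\delta$ at $\mu(\eps)$
and weight $1$ elsewhere. Let $x$ be an extreme point of $B$.

Suppose that the support $S$ of $x$ is not $[n]$. Since $B$ contains the unit cubes of all
$\kappa$-dimensional coordinate subspaces, $|S|\geq\kappa$. Choose an even $\eps$ agreeing with
$x$ on $S$. If $|S|>n/2$, then $w(S)\geq|S|-1+\delta>n-|S|$. If $n=6$ and $|S|=3$, we can choose
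$\eps$ with $\mu(\eps)\notin S$, and again $w(S)>w([n]\setminus S)$. Lemma~\ref{l: majority}
applies.

Now let $x$ have full support and sign vector $\sigma$. If $\sigma$ is even, take $\eps=\sigma$.
Otherwise put $i=\mu(\sigma)$. If $|x_i|\leq\rho$, then $\eps=\sigma^i$ works by
\eqref{eq: small}. If $|x_i|>\rho$, there is $j$ with $|x_j|\leq\rho$, and we take
$\eps=\sigma^j$. No $2$-face contains two edges of $\Match$, so $\mu(\eps)\neq i$, and
$$\langle d,v\rangle\geq(\bar v_i-\bar v_j)+\delta\sum_{l\neq i,j}\bar v_l.$$
Both terms are non-negative by Lemma~\ref{l: order}. They cannot both vanish: this would
contradict \eqref{eq: support} for $y=e_i+e_j\in B$.

\medskip

b) Put $I=\{3,\dots,n\}$. The first $2^{n-2}$ vectors vanish on $\{1,2\}$ and have arbitrary signs
on $I$, with weight $n$ at the lead and $1$ elsewhere in $I$. If $|x_1|,|x_2|<1$, then
\eqref{eq: support} with $y=e_1+e_2$ shows that neither $x$ nor $v$ vanishes on $I$. By
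Lemmas~\ref{l: lead} and~\ref{l: majority}, applied to the coordinates of largest modulus in $I$,
one of these vectors serves $x$.

For the second family, choose a residue modulo $4$ which is the residue of the number of negative
entries for at most $2^{n-4}$ sign vectors on $I$. Combine these with all four sign vectors on
$\{1,2\}$, putting weight $n$ at the lead of the latter and $1$ elsewhere. This gives at most
$2^{n-2}$ vectors. If $|x_1|=1$ or $|x_2|=1$, then $M$ meets $\{1,2\}$ and $|M|\leq\kappa$, so
$|I\setminus M|\geq3$. Three free signs allow us to reach any residue. Hence some vector of the
family agrees with $x$ on $M$ and has weight $n$ at a point of $M$. By Lemma~\ref{l: majority},
it serves $x$.

\medskip

c) Define $\rho<1$ by $\rho\one_{[3]}\in\partial B$. We take the sign vectors $(\eps,\tau)$, where
$\eps\in\{-1,1\}^4$ is even and $\tau=(\tau_5,\dots,\tau_n)$ is arbitrary. Let $k$ be the first
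index with $\tau_k\neq\eps_1$, or $k=\lambda_0(\eps)$ if there is none. Put weight $2n$ at $k$,
weight $\delta$ at $l=\lambda_1(\eps)$, and $1$ elsewhere. Given $x$, let $M_0=M\cap[4]$ and
choose $\eps$ as follows.
\begin{itemize}
\item If $M_0=\emptyset$, let $\eps_1$ be opposite to the sign of some $x_i$, $i\in M$.
\item If $|M_0|\in\{1,2\}$, let $\eps$ agree with $x$ on $M_0$ and satisfy
$\lambda_0(\eps)\in M_0$. This is possible by (P1) and (P2).
\item If $|M_0|\geq3$, let $\lambda_0(\eps)\in M_0$ and let $\eps$ agree with $x$ on
$M_0\setminus\{\lambda_1(\eps)\}$.
\end{itemize}
Let us justify the last choice. If $M_0=[4]$, take the even endpoint of the edge of $\Match_1$ at
the sign vector of $(x_1,\dots,x_4)$. If $M_0=[4]\setminus\{j\}$, the even vector $\eps'$ agreeing
with $x$ on $M_0$ works unless $\lambda_0(\eps')=j$. In that case the edge of $\Match_1$ at
$(\eps')^j$ has a direction $l\neq j$. Its even endpoint $\eps$ satisfies
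$\lambda_0(\eps)\notin\{j,l\}$ by (P1).

Let $\tau$ agree with $x$ on $M\setminus[4]$ and equal $\eps_1$ elsewhere. Then $k\in M$. If all
signs on $M$ agree with $x$, Lemma~\ref{l: majority} applies. Otherwise the only wrong sign in $M$
is at $l$, and $|M|\geq3$, whence $|x_l|\leq\rho$. Since $\bar v_i\leq\bar v_k$ for $i\notin M$,
we get $\langle d,v\rangle\geq\sum_{i\neq l}\bar v_i-\delta\bar v_l$, which is positive by
\eqref{eq: small}.
\end{proof}

\section{Illumination of permutation invariant bodies}\label{s: perm}

We prove Theorem~\ref{t: perm} by induction on $n$, starting from Levi's theorem \cite{L} for
$n=2$. Let $n\geq3$ and let $B$ be invariant under permutations of coordinates.

Put $V=\one^\perp$ and write points as $x=u+h\one$ with $u\in V$. We call $h$ the {\it height}
of $x$; on $B$ it ranges over an interval $[h_-,h_+]$. The faces $F_\pm$ of $B$ at heights
$h_\pm$ are its {\it ends}. The {\it sections} $B_h=\{u\in V:u+h\one\in B\}$ depend continuously
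on $h$. Since permutations act irreducibly on $V$, each section contains $0$ in its interior
(taken in $V$), except that an end may be a single point. The functions
$$a(h)=\max_{u\in B_h}(-u_1),\qquad b(h)=\max_{u\in B_h}u_1$$
are concave and continuous; let $a^*,b^*$ be their maxima. We may reverse the height, or replace
$B$ by $-B$; the second operation interchanges the roles of $a$ and $b$.

If $x-\tau d$, $\tau>0$, lies in the interior of a section at a height different from that of $x$,
then $d$ serves $x$. A boundary point is {\it critical} if $u$ is on the boundary of the
projection $P=\bigcup_hB_h$. Critical points form a compact set, and all other boundary points are
served by $\one$ or $-\one$. We say that $d\in V$ serves $x\in B$ {\it horizontally} if
$u-\tau d\in\inter(B_h)$ for some $\tau>0$. This is an open condition on $x$, and it passes to
convex combinations as in Lemma~\ref{l: basic}.

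Below, $S$ is always a non-empty proper subset of $[n]$. It is an {\it upper set} of $x$ if
$x_i>x_j$ for all $i\in S$, $j\notin S$. A vector of $V$ has {\it type} $S$ if it is positive on
$S$ and negative off $S$. An example is $\omega_S=\one_S-\frac{|S|}n\one$; we write
$\omega_j=\omega_{\{j\}}$. For a partition $[n]=A\cup\{j\}\cup A'$ with $A,A'\neq\emptyset$, put
$d_{A,j}=\one_A/|A|-\one_{A'}/|A'|$.

\begin{lemma}\label{l: horizontal}
1) If $S$ is an upper set of $x\in B$, every vector of type $S$ serves $x$ horizontally.

2) Let $\eta>0$ and let $\theta>0$ be sufficiently small. Then $d_{A,j}+\theta\omega_j$ has type
$A\cup\{j\}$ and serves horizontally every $x\in B$ with $\min_Ax_i>\max_{A'}x_i$ and
$u_j\geq-a(h)+\eta$. Similarly, $d_{A,j}-\theta\omega_j$ has type $A$ and serves horizontally
every $x\in B$ with $\min_Ax_i>\max_{A'}x_i$ and $u_j\leq b(h)-\eta$.
\end{lemma}
\begin{proof}
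Let $v\in V$ be a unit normal to $B_h$ at $u$; if there is none, there is nothing to prove.

1) By Lemma~\ref{l: order}, there is $\gamma$ with $v_i\geq\gamma$ on $S$ and $v_i\leq\gamma$ off
$S$. As $v$ is not constant, $\langle d,v\rangle=\sum_id_i(v_i-\gamma)>0$.

2) In the same way,
$\langle d_{A,j},v\rangle=\frac1{|A|}\sum_A|v_i-\gamma|+\frac1{|A'|}\sum_{A'}|v_i-\gamma|$
for some $\gamma$. Suppose that $\langle d_{A,j},v\rangle+\theta v_j\leq0$. Then $v_j\leq0$ and
$v$ is within $O(\theta)$ of a constant off $j$. Hence $v$ is within $O(\theta)$ of
$-\omega_j/\|\omega_j\|_2$. For $u'\in B_h$ with $u'_j=-a(h)$ we get
$\langle v,u'-u\rangle\geq\eta-O(\theta)>0$, a contradiction. The implicit constants depend only
on $B$. The second assertion is symmetric.
\end{proof}

\begin{lemma}\label{l: count}
Let $D\subset V$ and $D'\subset\R^n$ be finite families, each element of $D$ being marked by $+$
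or $-$. Assume that every $x\in\partial B$ is either served by an element of $D'$, or served
horizontally by some $d\in D$ whose mark is $\pm$ if $x\in F_\pm$. Then $\Ill(B)\leq|D|+|D'|$.
On the ends, it suffices to verify the assumption at extreme points.
\end{lemma}
\begin{proof}
Replace each $d\in D$ by $d\pm\delta\one$, according to its mark. Let $d$ serve $x$ horizontally,
with a suitable mark. Then $\langle d,v\rangle>0$ for all $v\in\Gauss(B,x)$, except for
$v=\pm\one/\sqrt n$ when $x\in F_\pm$. Hence $d\pm\delta_x\one$ serves $x$ for some $\delta_x>0$.
It also serves a neighbourhood of $x$, which we may assume to be served horizontally by $d$.
Taking convex combinations with $d$, we see that $d\pm\delta\one$ serves this neighbourhood for
all $0<\delta\leq\delta_x$. By compactness, one $\delta$ works everywhere. The last assertion
follows by taking convex combinations.
\end{proof}

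From now on we assume that
\begin{equation}\label{eq: contra}
\Ill(B)\geq2^n,
\end{equation}
and we show that $B$ is a parallelotope. Observe first that
\begin{equation}\label{eq: ends}
\mbox{if one end has no critical points, then the other is a single point.}
\end{equation}
Otherwise, mark all $2^n-2$ vectors $\omega_S$ by the sign of the other end, add one of $\pm\one$,
and apply Lemma~\ref{l: count}.

Among all points of all sections $B_h\neq\{0\}$, let $r$ be the largest number of coordinates
equal to $b(h)$, and let $n-s$ be the largest number of coordinates equal to $-a(h)$. Denote by
$h_r$ and $h_s$ any heights at which these maxima are attained.

\begin{lemma}\label{l: prism}
If $r\leq s$, then $B$ is a parallelotope.
\end{lemma}
\begin{proof}
Let $D$ consist of $\pm\omega_n$ and, for each non-empty proper $A\subset[n-1]$, of
$d_{A,n}+\theta\omega_n$ if $|A|<r$ and $d_{A,n}-\theta\omega_n$ if $|A|\geq r$. Then
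$|D|=2^{n-1}$. Let $X\subset\partial B$ be compact and contain no one-point end. We claim that $D$
serves $X$ horizontally when $\theta$ is small.

If $u=0$, or if $\{n\}$ or $[n-1]$ is an upper set of $x$, one of $\pm\omega_n$ works near $x$.
Otherwise $x_1,\dots,x_{n-1}$ are not all equal. If $u_n=b(h)$, take $A=\{i<n:u_i=b(h)\}$, so that
$|A|<r$. If $u_n=-a(h)$, take $A=\{i:u_i>-a(h)\}$, so that $|A|\geq s\geq r$. In the remaining
case take any upper set $A$ of $(x_1,\dots,x_{n-1})$. In each case the hypothesis of
Lemma~\ref{l: horizontal} holds near $x$ with some $\eta>0$. The claim follows by compactness.

If an end were a point, we could take the critical points as $X$, mark $D$ by the sign of the
other end, and obtain $\Ill(B)\leq2^{n-1}+2<2^n$. So both ends are facets, and we take
$X=\partial B$. Mark $D$ by $+$, and add vectors serving the boundary of $B_{h_-}$ in $V$, marked
by $-$. This gives $\Ill(B)\leq2^{n-1}+\Ill(B_{h_-})$. In the coordinates $u_1,\dots,u_{n-1}$,
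the body $B_{h_-}$ is permutation invariant. By induction and \eqref{eq: contra}, it is a
parallelotope. Moreover, no vector serves two vertices of $F_-$ in $B$, since otherwise we would
save one vector.

Apply Lemma~\ref{l: basic} to the endpoints of an edge of $F_-$. The resulting functional attains
its maximum and minimum over $B$ at these endpoints. So its restriction to $V$ is normal to the
two facets of $B_{h_-}$ joined by the edge, and every section lies in a translate of the slab
between these facets. Using all $n-1$ edge directions, we get $B_h\subset B_{h_-}+\tau$ for some
$\tau\in V$. The set of such $\tau$ is convex and permutation invariant, so it contains $0$.
Thus $B_h\subset B_{h_-}$ for all $h$, and likewise $B_h\subset B_{h_+}$. Hence $B$ is a prism
over a parallelotope.
\end{proof}

It remains to treat the case $r>s$, which we now assume. Averaging and permuting coordinates, we
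see that $B_{h_r}$ contains the polytope
$$H=\Bigl\{u\in V:\ -\frac r{n-r}\,b(h_r)\leq u_i\leq b(h_r)\mbox{ for all }i\Bigr\},$$
whose vertices are positive multiples of the $\omega_S$ with $|S|=r$. Call $u\in V\setminus\{0\}$
{\it high} if $|\min_iu_i|\geq\frac r{n-r}\max_iu_i$, and {\it low} if
$\max_iu_i\geq\frac{n-s}s|\min_iu_i|$. No vector is both. The non-minimal coordinates of a high
vector form an upper set of size at least $r$. The maximal coordinates of a low vector form an
upper set of size at most $s$. If $u$ is not high and $\max_iu_i\leq b(h_r)$, then $u\in H$ and
all the lower inequalities defining $H$ are strict at $u$.

\begin{lemma}\label{l: steep}
For every choice of $h_r$ and $h_s$ we have $b(h_r)<b^*$ and $a(h_s)<a^*$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to exclude $b(h_r)=b^*$. Assume this equality and put
$\alpha=\frac r{n-r}b^*$. Then $a(h_s)\leq\frac s{n-s}b^*<\alpha\leq a(h_r)$. By concavity we may
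assume that $a(h_-)<\alpha$; in particular, $h_r\neq h_-$. Let $D=\{\omega_S:|S|\geq r\}$, marked
by $+$. The boundary points outside $F_-$ which $D$ serves horizontally form an open set. Let $X$
be its complement in $\partial B$.

A point of $X$ lies in $F_-$ or is not high, so $\min_iu_i>-\alpha$ and $u\in H$. Consequently
$u_j<b^*$ for some $j\leq r$. Also $h\neq h_r$, because at height $h_r$ the family $D$ serves
horizontally the vertices of $H$, and hence all of $H$. By compactness, there is $\delta>0$ such
that each $x\in X$ satisfies $u+\delta|h-h_r|\,\omega_j\in\inter(H)$ for some $j\leq r$. Thus the
$2r$ vectors $\pm\one-\delta\omega_j$, $j\leq r$, serve $X$. Since $r\geq2$,
$$\Ill(B)\leq2^n-2-(r-1)n+2r=2^n-(r-1)(n-2)<2^n,$$
contrary to \eqref{eq: contra}.
\end{proof}

We call $B_h\neq\{0\}$ a {\it simplex section} if $B_h=\{u\in V:u_i\geq-a(h)\mbox{ for all }i\}$.
This happens exactly when $B_h$ contains a point with $n-1$ coordinates equal to $-a(h)$, and then
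$b(h)=(n-1)a(h)$.

\begin{lemma}\label{l: simplex}
There is a simplex section with $b(h)=b^*$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l: steep} and concavity, there is $e\in\{h_-,h_+\}$ with $e=h_r$ or $b(e)<b(h_r)$.
A point of $B_e$ which is not high lies in $H$. In the first case it is not extreme in $B_e$, and
in the second it is interior to $H$. So all critical extreme points at height $e$ are high.
Symmetrically, there is $e'\in\{h_-,h_+\}$ with $e'=h_s$ or $a(e')<a(h_s)$, and all critical
extreme points at height $e'$ are low. If $e=e'$, this end has no critical points, and by
\eqref{eq: ends} neither has the other. If $e\neq e'$, we may assume that $e=h_+$ and $e'=h_-$.
In both cases, mark $\omega_S$ by $+$ if $|S|\geq r$ and by $-$ otherwise. Together with
$D'=\{\pm\one\}$, these vectors satisfy the assumption of Lemma~\ref{l: count}.

Suppose that the lemma is false. Then no vertex $u$ of a simplex section is critical, because $P$
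contains $(b^*/b(h))u$ by averaging. So each critical point has at least two coordinates
$u_j>-a(h)$. By compactness, it has two coordinates $u_j\geq-a(h)+\eta$, with a fixed $\eta>0$.
Delete $\omega_n$, and for every $j<n$ replace $\omega_{\{j,n\}}$ by the vector
$d_{\{n\},j}+\theta\omega_j$ of the same type and mark. By Lemma~\ref{l: horizontal}, the new
vectors serve horizontally all critical points with upper set $\{n\}$.

We have to check the marks at critical extreme points of $F_-$. If $r\geq3$, the new vectors are
marked by $-$, as required. If $r=2$, then $s=1$, and $F_-$ has no critical points. Indeed, this
was shown above if $e=e'$; otherwise $B_{h_-}$ is the simplex section $B_{h_s}$ or lies in its
interior. Thus $\Ill(B)\leq2^n-1$, a contradiction.
\end{proof}

By Lemma~\ref{l: simplex}, applied to $B$ and to $-B$, we have $s=1$ and $r=n-1$. Moreover, we can
choose $h_s$ and $h_r$ so that
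$$B_{h_s}=\{u:\min_iu_i\geq-a(h_s)\},\quad b(h_s)=b^*,$$
$$B_{h_r}=\{u:\max_iu_i\leq b(h_r)\},\quad a(h_r)=a^*.$$
Reversing the height if necessary, assume that $h_s<h_r$. By Lemma~\ref{l: steep} and concavity,
the sections below $h_s$ lie in $\inter(B_{h_s})$ and those above $h_r$ lie in $\inter(B_{h_r})$.

Both ends of $B$ are single points. Indeed, if $h_-<h_s$ or $h_+>h_r$, this follows from two
applications of \eqref{eq: ends}. If $h_-=h_s$ and $h_+=h_r$, then the $2^n-2$ vectors $\omega_S$,
marked by $+$ only for $|S|=n-1$, satisfy the assumption of Lemma~\ref{l: count}, which is
impossible. So the marks play no further role.

Let $Z_S$ be the set of points of $B$, other than the ends, with $u_i=b(h)$ on $S$ and
$u_i=-a(h)$ off $S$.

\begin{lemma}\label{l: drop}
Let $D'$ serve both ends. If $D'$ serves $Z_S$, then $\Ill(B)\leq2^n-3+|D'|$. If $D'$ serves
$Z_{\{1\}}\cup Z_{\{2\}}$, then $\Ill(B)\leq2^n-4+|D'|$.
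\end{lemma}
\begin{proof}
Start with all vectors $\omega_{S'}$ and delete $\omega_S$. We only have to take care of the
boundary points not served by $D'$ whose sole upper set is $S$. For these, $u$ is a positive
multiple of $\omega_S$, and they form a compact set disjoint from $Z_S$. Fix $i\in S$ and
$j\notin S$. Each of these points satisfies $u_j>-a(h)$ or $u_i<b(h)$, with a uniform margin.
The first inequality always holds if $|S|=1$, and the second if $|S|=n-1$. Replace
$\omega_{S\cup\{j\}}$ by $d_{S,j}+\theta\omega_j$ if $|S|<n-1$, and $\omega_{S\setminus\{i\}}$ by
$d_{S\setminus\{i\},i}-\theta\omega_i$ if $|S|>1$. Now apply Lemmas~\ref{l: horizontal}
and~\ref{l: count}. For the second assertion, do this for both $S=\{1\}$ and $S=\{2\}$, with
$j=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: perm}]
The set $Z_{\{i\}}$ consists of one vertex of each simplex section. No simplex section has
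$h_s<h\leq h_r$, since there $(n-1)a(h)>(n-1)a(h_s)=b^*$. One with $h>h_r$ has $b(h)<b^*$.
Thus every simplex section other than $B_{h_s}$ lies in $\inter(B_{h_s})$. Its vertices are served
by $\one$ if $h>h_s$, and by $-\one$ if $h<h_s$.

The edges of the simplices $B_{h_s}$ and $B_{h_r}$ are parallel to the vectors $e_i-e_j$. If the
edges of $B_{h_s}$ were shorter, Lemma~\ref{l: basic} would give a vector $d$ serving the points
of $Z_{\{1\}}$ and $Z_{\{2\}}$ at height $h_s$. Then Lemma~\ref{l: drop} with
$D'=\{\one,-\one,d\}$ would contradict \eqref{eq: contra}. By symmetry, the edges have equal
lengths. After an affine map commuting with permutations, the slices of $B$ at heights $h_s$ and
$h_r$ are therefore $\conv\{e_i\}$ and $\conv\{\one-e_i\}$. Now $a(h)=h$ at $h_s=1/n$ and at
$h_r=1-1/n$. By concavity, $a(h)\leq h$ for $h\leq h_s$, and so $h_-\geq0$.

Suppose that $h_->0$. Put $g_0=\frac{n-2}{n-1}\one_{[n-1]}$. The point $e_n+g_0$ is the average of
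the points $\one-e_j$, $j<n$. So there are vectors $g$ arbitrarily close to $g_0$ with
$e_n+g\in\inter(B)$, and then $-g$ serves $e_n$. Let $x$ be the lower end or a point of
$Z_{\{n\}}$ below $h_s$. Its coordinates are non-negative, their sum is less than $1$, and
$x_n\geq h_-$. If $g$ is close enough to $g_0$, then for all such $x$ the ray $x+\tau g$ meets the
hyperplane $\sum_ix_i=1$ at a point with positive coordinates. Hence $-g$ serves $x$, and
Lemma~\ref{l: drop} with $D'=\{\one,-g\}$ contradicts \eqref{eq: contra}. Thus $0\in B$, and by
symmetry $\one\in B$.

The concave function $a$ equals $h$ at the three points $0,h_s,h_r$. So $a(h)=h$ on $[0,h_r]$ and
$a(h)\leq h$ everywhere. Likewise $b(h)=1-h$ on $[h_s,1]$ and $b(h)\leq1-h$ everywhere. In
particular, $B\subset[0,1]^n$, and $B$ coincides with the cube at heights $h\leq h_s$ and
$h\geq h_r$. It follows that for $2\leq|S|\leq n-2$ the only possible point of $Z_S$ is $\one_S$.
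But $Z_S\neq\emptyset$, by Lemma~\ref{l: drop} with $D'=\{\pm\one\}$. Hence $B=[0,1]^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: refl}]
We use the classification of irreducible finite reflection groups \cite[Chapter~2]{Hum}. Each such
group of rank $n$ contains a reflection subgroup of type $A_{n-1}$. For $A_n$, $B_n$, $D_n$,
$E_6$, $E_7$, $E_8$, $H_3$, $H_4$ and the dihedral groups, delete a suitable node of the Coxeter
graph. For $F_4$, use its subgroup $D_4$. A reflection group of type $A_{n-1}$ in $\R^n$ is
conjugate to the group of permutations of coordinates, so Theorem~\ref{t: perm} applies.
\end{proof}

\section{Illumination of bodies with block symmetries}\label{s: block}

Let $B\in\Class_{n,m}$, where $m$ is large, and let $B\subset[-R,R]^n$. The letter $J$ denotes a
block. A {\it level} is a non-negative vector which is constant on each block. A level $t$ is
{\it admissible} if some point of $B$ equals $t$ on at least $9/10$ of each block. Admissible
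levels form a compact set $\Adm$. A set $E\subset[n]$ is {\it free} for $t$ if some $y\in B$
satisfies $y_i>t_i$ for all $i\in E$. Let $\beta(t)$ be the largest size of a free set. The
function $\beta$ is lower semicontinuous.

For $x\in B$, let $\hat x$ be the level equal to $\max_{i\in J}|x_i|$ on each block $J$. Put
$$T_t(x)=\{i:\hat x_i>t_i\},\qquad F_t(x)=\{i:|x_i|<\max(\hat x_i,t_i)\},$$
and $f_t(x)=|F_t(x)|$. The condition $i\in F_t(x)$ is open in $x$. The set
$T_t(x)\setminus F_t(x)$ is free for $t$, and the blocks with $\hat x<t$ lie in $F_t(x)$.
Therefore
\begin{equation}\label{eq: size}
|\{i:\hat x_i\neq t_i\}|\leq\beta(t)+f_t(x).
\end{equation}
The main tool of the section is the following.

\begin{prop}\label{p: modes}
Let $t\in\Adm$ and $\beta=\beta(t)$.
\begin{enumerate}
\item[1)] Let $f,g\geq0$. The boundary points $x$ such that $f_t(x)\leq f$ and $t$ has a free set
of size at least $g$ disjoint from $T_t(x)$ can be served by at most
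$e^{3(\beta+f)/\sqrt m}\,2^{n-g/2}$ vectors.
\item[2)] A compact set $X\subset\partial B$ on which $f_t\geq f_0$ can be served by at most
$\sum_{f\geq f_0}4e^{3(\beta+f)/\sqrt m}\,2^{n-f/18}$ vectors, the sum being over integers.
\end{enumerate}
\end{prop}

We need three lemmas. The first says that there are few possibilities for $T_t(x)$.

\begin{lemma}\label{l: entropy}
Let $\Tops_f=\{T_t(x):x\in B,\ f_t(x)\leq f\}$. Then
$$\sum_{T\in\Tops_f}\ \prod_{J\subset T}|J|\leq e^{3(\beta(t)+f)/\sqrt m}.$$
\end{lemma}
\begin{proof}
Write $\beta=\beta(t)$ and assume that $\Tops_f\neq\emptyset$. For each $T\in\Tops_f$ fix a
corresponding point $x$, and let $X$ be uniformly distributed on these points. Let $p_J$ and $q_J$
be the probabilities that $\hat X>t$ and $\hat X<t$ on $J$. Below we sum over the blocks with
$p_J>0$. By \eqref{eq: size}, $\sum_J(p_J+q_J)\leq(\beta+f)/m$.

Fix an index $i_J$ in each block, and take independent copies $X^1,\dots,X^L$ of $X$. The points
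$Y^l=\sum_J\hat X^l_{i_J}e_{i_J}$ belong to $B$. Consider their convex combination with positive,
sufficiently rapidly decreasing coefficients. It exceeds $t$ at $i_J$ whenever the first
$\hat X^l$ that differs from $t$ on $J$ is larger than $t$ there. So this happens for at most
$\beta$ blocks. Taking expectations and letting $L\to\infty$, we obtain
$$\sum_J\frac{p_J}{p_J+q_J}\leq\beta.$$
By the Cauchy--Schwarz inequality, $\sum_J\sqrt{p_J}\leq(\beta+f)/\sqrt m$. A Bernoulli variable
with mean $p$ has entropy at most $p\log(e/p)\leq2\sqrt p$. Subadditivity of entropy thus gives
$\log|\Tops_f|\leq2(\beta+f)/\sqrt m$. Finally, $\log|J|\leq|J|/\sqrt m$, so by \eqref{eq: size}
each product is at most $e^{(\beta+f)/\sqrt m}$.
\end{proof}

Call $H\subset[n]$ {\it thin} if $|H\cap J|\leq\lceil|J|/2\rceil$ for every block. Suppose we are
given a level $t$, a union of blocks $T$, an index $i_J$ in each block $J\subset T$, a thin set
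$H$, and $\theta\geq0$. Put $\Lambda=n(R+1)$ and define the weights
$$w_i=\begin{cases}
\Lambda|J|,& i=i_J,\\
\Lambda,&\mbox{for the other }i\in T,\\
t_i/2,& i\notin T\cup H,\\
\theta t_i,& i\in H\setminus T.
\end{cases}$$

\begin{lemma}\label{l: direction}
Let $t\in\Adm$, $x\in\partial B$, $T=T_t(x)$, $F=F_t(x)$, and let all $i_J\notin F$. Assume that
$\eps_ix_i\geq0$ for $i\notin F\cap H$. Then $d=(\eps_iw_i)$ serves $x$ in each of the following
cases:
\begin{enumerate}
\item[1)] $\theta=0$ and $H\setminus T$ is free for $t$;
\item[2)] $\theta>0$ and $t_i-|x_i|\geq2\theta t_i$ for all $i\in(F\cap H)\setminus T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a point of $B$ equal to $t$ on at least $9/10$ of each block and to $0$ elsewhere. Move the
exceptional coordinates out of $H$, and average over permutations of the sets $J\setminus H$.
Since $|J\setminus H|\geq2|J|/5$, we obtain $p\in B$ with $p=t$ on $H$ and $p\geq\frac34t$
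elsewhere. For $v\in\Gauss(B,x)$, \eqref{eq: support} gives
$$\langle d,v\rangle\geq\sum_i\bigl(d_iv_i+\bar v_i(p_i-|x_i|)\bigr).$$

In a block $J\subset T$, the signs are correct on $J\setminus F$, which is the set of coordinates
of largest modulus. By Lemma~\ref{l: order},
$$\sum_{i\in J}d_iv_i\geq\Lambda\sum_{i\in J\setminus F}\bar v_i
\geq(R+1)\sum_{i\in J}\bar v_i.$$
Outside $T$ we have $|x_i|\leq t_i$. For $i\notin T\cup H$, the $i$-th term is at least
$t_i\bar v_i/4$, both when $x_i\neq0$ and when $x_i=0$. For $i\in H\setminus T$, it is at least
$\theta t_i\bar v_i$, both when $i\in F$ and when $|x_i|=t_i$. Altogether,
$$\langle d,v\rangle\geq\sum_{i\in T}\bar v_i+\frac14\sum_{i\notin T\cup H}t_i\bar v_i
+\theta\sum_{i\in H\setminus T}t_i\bar v_i.$$
If the first two sums vanish, then
$0<\langle v,x\rangle\leq\sum_{i\in H\setminus T}t_i\bar v_i$. In case 2) this makes the third
term positive. In case 1) it contradicts \eqref{eq: support}, because $H\setminus T$ is free.
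\end{proof}

The next lemma is a version of a result of \cite{EIL}, and the proof follows their idea.

\begin{lemma}\label{l: hitting}
For $k\leq n$, there is a subset of $\{-1,1\}^n$ of size at most $2^{n-\lfloor k/9\rfloor}$ which
meets every $k$-dimensional face.
\end{lemma}
\begin{proof}
Identify vertices with subsets of $[n]$, and assume that $j=\lfloor k/9\rfloor\geq1$. For each
$r\leq n$, assign to the elements of $[n]$ vectors of $\F_2^{r+j}$ so that at most a $2^{-j}$
fraction of the $r$-subsets is linearly dependent. A random assignment achieves this on average.
Take the dependent $r$-subsets, for all $r$.

Consider a face $\{A\cup A':A'\subset E\}$, where $A\cap E=\emptyset$ and $|E|=k$, and use the
assignment for $r=|A|+2j$. If $A$ is dependent, add any $2j$ elements of $E$. Otherwise the
quotient by the span of $A$ has $8^j<\binom kj$ elements, so two distinct $j$-subsets of $E$ have
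equal sums in it. Enlarging their symmetric difference to a $2j$-subset $A'\subset E$, we get a
dependent set $A\cup A'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: modes}]
1) For each relevant $T\in\Tops_f$, fix a free set of size at least $g$ disjoint from $T$, and a
thin subset $H$ of it with $|H|\geq g/2$. Take $\theta=0$, all choices of the indices $i_J$, and
all signs outside $H$. The signs on $H$ do not affect $d$. Apply Lemmas~\ref{l: direction}
and~\ref{l: entropy}.

2) Split $[n]$ into two thin sets. We proceed by induction on $f$, and assume that the points of
$X$ with $f_t<f$ are already served. The points of $X$ with $f_t\leq f$ which are not yet served
form a compact set. On it $f_t=f$, so $F_t(x)$ is locally constant. Hence there is $\eta>0$ such
that $\max(\hat x_i,t_i)-|x_i|\geq\eta$ for all these points and all $i\in F_t(x)$. Put
$\theta=\eta/(2R)$. Take all $T\in\Tops_f$, all choices of the $i_J$, both thin sets $H$, and all
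signs from Lemma~\ref{l: hitting} with $k=\lceil f/2\rceil$. One of the two sets $H$ contains at
least $k$ elements of $F_t(x)$, and the signs on these are unrestricted in
Lemma~\ref{l: direction}. So the new vectors serve all the remaining points with $f_t=f$. Their
number is at most $2e^{3(\beta+f)/\sqrt m}\,2^{n+1-f/18}$.
\end{proof}

A single level will not always suffice, and we use the following theorem of N.~Alon,
G.~Brightwell, H.A.~Kierstead, A.V.~Kostochka and P.~Winkler \cite{ABKKW}.
{\it If a finite set carries $2k-1$ linear orders, then it has a subset $L$ of size
$O(k\log(k+1))$ such that every element outside $L$ lies below some element of $L$ in at least $k$
of the orders.}

\begin{lemma}\label{l: list}
Let $Y\subset\R^n$ be compact and let $\emptyset\neq T\subset[n]$. There is $L\subset Y$ with
$|L|=O(|T|^2)$ such that for every $y\in Y$ some $y'\in L$ satisfies $y'_i\geq y_i$ for at least
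half of the indices $i\in T$.
\end{lemma}
\begin{proof}
For finite $Y$, order the points by each coordinate in $T$, breaking ties arbitrarily. Repeat one
order if $|T|$ is even, and apply the theorem. In general, the tuples of the given length which
work for a fixed $y$ form a closed subset of a power of $Y$. These subsets have the finite
intersection property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: block}]
Choose $t\in\Adm$ minimizing $\beta$, and put $z=\beta(t)$.

\medskip

{\it Case $z\leq m/10$.} A block on which $t=0$ would be free, so all $t_i$ are positive. We first
serve the points with $f_t(x)<m/10$ by $2^{n-1}$ vectors. For these points \eqref{eq: size} gives
$\hat x=t$.

If $t\in B$, then $B$ properly contains the box $\prod_i[-t_i,t_i]$, so some singleton is free for
$t$. Take it as $H$ in Lemma~\ref{l: direction}, with $T=\emptyset$ and $\theta=0$. If
$t\notin B$, then $F_t(x)\neq\emptyset$, and some even sign vector agrees with $x$ off $F_t(x)$.
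With unit weights, it serves $x$ by Lemma~\ref{l: majority}, applied in each block.

The points not yet served form a compact set on which $f_t\geq m/10\geq z$. By
Proposition~\ref{p: modes}, they require at most
$$\sum_{f\geq m/10}4e^{6f/\sqrt m}\,2^{n-f/18}\leq e^{-cm}\,2^{n-1}$$
further vectors, provided that $m$ is large.

\medskip

{\it Case $z>m/10$.} Apply Lemma~\ref{l: list} to the compact set
$Y=\{y\in\Adm:\beta(y)\leq2z\}$ and to each non-empty $T\in\Tops_{z/100}$, this family being
defined by $t$. By \eqref{eq: size}, each such $T$ has at most $1.01z$ elements. Let $\List$
consist of $t$ and all the resulting levels. By Lemma~\ref{l: entropy},
$|\List|=O(z^2e^{4z/\sqrt m})$.

We claim the following. If $x\in\partial B$ satisfies $f_{t'}(x)<z/100$ for all $t'\in\List$, then
some $t'\in\List$ has a free set of size at least $z/20$ disjoint from $T_{t'}(x)$.

Let $y$ be the largest level such that $|x_i|\geq y_i$ on at least $9/10$ of each block. It is
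admissible. Put $W=\{i:y_i<\max(\hat x_i,t_i)\}$. More than a tenth of each block of $W$ lies in
$F_t(x)$, so $|W|\leq z/10$. Off $W$ we have $y=\hat x\geq t$. Hence $\beta(y)\leq z+|W|$, and
$y\in Y$. By the minimality of $z$, there is a set $E\subset[n]\setminus W$ which is free for $y$
and has $|E|\geq0.9z$. Put $T=T_t(x)$.

If $|E\setminus T|\geq z/10$, let $t'=t$ and $E'=E\setminus T$. Otherwise $|E\cap T|>0.8z$. Then
choose $t'\in\List$ with $t'\geq y$ on at least half of $T$, and let
$E'=\{i\in E\cap T:t'_i\geq y_i\}$. In both cases $|E'|\geq z/10$, and $\hat x=y\leq t'$ on $E'$.
In particular, $E'$ is disjoint from $T_{t'}(x)$. The indices of $E'$ with $y_i<t'_i$ belong to
$F_{t'}(x)$, so there are fewer than $z/100$ of them. The others form a free set for $t'$. This
proves the claim.

Apply the first part of Proposition~\ref{p: modes} to every $t'\in\List$, with $f=z/100$ and
$g=z/20$. The points not yet served form a compact set covered by the open sets
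$\{f_{t'}\geq z/100\}$, $t'\in\List$. So it is a union of compact sets, one inside each of them,
and the second part of the proposition applies to these. As $\beta(t')\leq2z$, we obtain
$$\frac{\Ill(B)}{2^n}\leq|\List|\Bigl(e^{7z/\sqrt m}\,2^{-z/40}
+\sum_{f\geq z/100}4e^{3(2z+f)/\sqrt m}\,2^{-f/18}\Bigr).$$
Since $z>m/10$, the right-hand side is less than $1/2$ when $m$ is large.
\end{proof}

\begin{rem}
We have not estimated the constant $C$ in Theorem~\ref{t: block}, and we do not know whether the
term $e^{-cm}$ is needed. The general $1$-unconditional case, which corresponds to $m=1$, is not
settled here. The argument of Section~\ref{s: block} needs the cost
$e^{3(\beta+f)/\sqrt m}$ of specifying $T_t(x)$ to be small compared with the gain from free
signs, and this fails for small blocks.
\end{rem}

\end{document}
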